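\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\oQ}{\overline{\mathcal Q}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bmm}{\mathbf m}
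\newcommand{\tL}{\widetilde L}
\newcommand{\Uin}{U_{\mathrm{in}}}

\title[Low Mach number limit on the torus]{A short proof of the low Mach number limit for viscous and heat conductive flow on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Gui, Hao and Jiang established the low Mach number limit, with rates, for the periodic Navier--Stokes--Fourier system with a general pressure law and small ill-prepared data. We give a short proof of their theorem, including existence and uniqueness. It rests on two observations. 1.~The energy estimate that gives the uniform bound also propagates one more derivative, which the data already have. 2.~With this derivative, each nonresonant interaction is controlled by a scalar Duhamel integral, and the interactions can be summed without a frequency cut-off. The rates improve as well. With no loss of regularity, the incompressible part converges at rate $\eps$ on every torus, and the filtered acoustic part at any rate $\eps^\beta$ with $\beta<2/(2N+1)$ on almost every torus.
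\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compressible Navier--Stokes--Fourier system}
Fix $N\geq2$ and $a\in(0,\infty)^N$, and let $\mathbb T^N_a=\prod_i\mathbb R/2\pi a_i\mathbb Z$. At Mach number $\eps$, the density $\varrho$, velocity $u$ and temperature $\vartheta$ of a viscous and heat conductive fluid on $\mathbb T_a^N$ obey
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\partial_t\varrho+\dv(\varrho u)=0,\\
&\partial_t(\varrho u)+\dv(\varrho u\otimes u)+\eps^{-2}\nabla p=\dv\mathbb S,\\
&\partial_t(\varrho e)+\dv(\varrho eu)+p\dv u=\dv(\kappa\nabla\vartheta)+\eps^2\,\mathbb S:\nabla u,
\end{aligned}\right.
\end{equation}
where $\mathbb S=\mu(\nabla u+\nabla u^T-\frac2N(\dv u)I)+\lambda(\dv u)I$. The pressure $p$, the internal energy $e$ and the coefficients $\mu>0$, $\lambda\geq0$, $\kappa>0$ are smooth functions of $(\varrho,\vartheta)$, subject to the Maxwell relation $\varrho^2e_\varrho=p-\vartheta p_\vartheta$. We work near a state with constant density $\rho^\circ>0$ and temperature $\theta^\circ>0$, and mark values at this state by a superscript $\circ$. We assume
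\begin{equation}\label{stable}
p_\varrho^\circ>0,\qquad e_\vartheta^\circ>0.
\end{equation}

\subsection{Low Mach number limit of general NSF}
Klainerman and Majda \cite{KM} justified the incompressible limit for well-prepared data, and Ukai \cite{Ukai} treated ill-prepared data in the whole space, where sound disperses. For non-isentropic flows we refer to M\'etivier and Schochet \cite{MS} and Alazard \cite{Alazard}. On a torus the sound waves persist, and one filters them by the acoustic group, as in Schochet \cite{Schochet} and Grenier \cite{Grenier}. For barotropic viscous flows this method was developed by Lions and Masmoudi \cite{LM}, Gallagher \cite{Gallagher}, Masmoudi \cite{Masmoudi} and Danchin \cite{DanchinAJM}. Jiang and Levermore \cite{JL} studied the averaged equations of general hyperbolic-parabolic systems with entropy.

Chen, Gui, Hao and Jiang \cite{CGHJ} extended Danchin's analysis to \eqref{NSF} for small data, and obtained an explicit rate for the filtered waves. Their theorem is the subject of this paper. Their proof splits each oscillating term at a cut-off frequency, builds a corrector for the low part, estimates the corrector, its time derivative and the high part, and then optimizes the cut-off. This is done separately for the acoustic and incompressible equations. Filtering and frequency splitting also underlie the recent work of Li and Li \cite{LL} on a two-fluid model with large critical data.

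\subsection{Low Mach number setting}
Write $\varrho=\rho^\circ+\eps\rho$ and $\vartheta=\theta^\circ+\eps\theta$, and put
\[
U=(\rho,u,\theta),\qquad w=(u,\theta).
\]
Thus $U$ is the unknown called $\widetilde U^\eps$ in \cite{CGHJ}. By the Maxwell relation, \eqref{NSF} is equivalent to
\begin{equation}\label{prim}
\left\{\begin{aligned}
&(\partial_t+u\cdot\nabla)\rho+\frac{\varrho}{\eps}\dv u=0,\\
&(\partial_t+u\cdot\nabla)u+\frac{p_\varrho\nabla\rho+p_\vartheta\nabla\theta}{\eps\varrho}=\frac{\dv\mathbb S}{\varrho},\\
&(\partial_t+u\cdot\nabla)\theta+\frac{\vartheta p_\vartheta}{\eps\varrho e_\vartheta}\dv u=\frac{\dv(\kappa\nabla\theta)+\eps\,\mathbb S:\nabla u}{\varrho e_\vartheta}.
\end{aligned}\right.
\end{equation}
Taylor expansion of the coefficients in $\eps U$ gives
\begin{equation}\label{NSC}\tag{NSC$^\eps$}
\partial_tU+\eps^{-1}\cA U+\cQ(U,U)=\cD U+\cR,\qquad U(0)=\Uin,
\end{equation}
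where $\Uin$ does not depend on $\eps$. With $\chi=\theta^\circ p_\vartheta^\circ/(\rho^\circ e_\vartheta^\circ)$ and $\nu^\circ=\frac{2N-2}N\mu^\circ+\lambda^\circ$,
\begin{align*}
\cA U&=\Big(\rho^\circ\dv u,\ \tfrac1{\rho^\circ}\nabla(p_\varrho^\circ\rho+p_\vartheta^\circ\theta),\ \chi\dv u\Big),\\
\cD U&=\Big(0,\ \tfrac{\mu^\circ}{\rho^\circ}\Delta u+\tfrac{\nu^\circ-\mu^\circ}{\rho^\circ}\nabla\dv u,\ \tfrac{\kappa^\circ}{\rho^\circ e_\vartheta^\circ}\Delta\theta\Big),\\
\cQ(U,U)&=u\cdot\nabla U+\Big(\rho\dv u,\ (C_1\rho+C_3\theta)\nabla\rho+(C_4\rho+C_2\theta)\nabla\theta,\ (C_5\theta+C_6\rho)\dv u\Big).
\end{align*}
We extend $\cQ$ to a symmetric complex bilinear map. The values of the Taylor coefficients $C_i$ play no role. The remainder $\cR$ has no density component, and its other components are finite sums of terms of the forms
\begin{equation}\label{types}
g(\eps U)\,U\,\nabla U,\qquad g(\eps U)\,\nabla^2w,\qquad \eps\,h(\eps U)\,\nabla U\,\nabla w.
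\end{equation}
Here $g$ and $h$ are smooth near $0$ and independent of $\eps$, and $g(0)=0$.

\subsection{Entropy structure and the acoustic operator}
Up to a constant factor, the Hessian of the entropy defines the inner product
\[
\langle U,U'\rangle=\int_{\mathbb T^N_a}\Big(\frac{p^\circ_\varrho}{\rho^\circ}\rho\overline{\rho'}+\rho^\circ u\cdot\overline{u'}+\frac{\rho^\circ e^\circ_\vartheta}{\theta^\circ}\theta\overline{\theta'}\Big)dx.
\]
Integration by parts shows that $\cA$ is skew-symmetric, $\cD$ is symmetric, and
\begin{equation}\label{diss}
-\langle\cD U,U\rangle\approx\|\nabla w\|_{L^2}^2 .
\end{equation}
Let $\Gamma=(\prod_ia_i^{-1}\mathbb Z)\setminus\{0\}$, and let $c^\circ=(p^\circ_\varrho+\chi p^\circ_\vartheta/\rho^\circ)^{1/2}>0$ be the sound speed. For $k\in\Gamma$ consider the $N+2$ fields
\begin{equation}\label{modes}
\big(\rho^\circ,\pm c^\circ k/|k|,\chi\big)e^{ik\cdot x},\qquad(-p^\circ_\vartheta,0,p^\circ_\varrho)e^{ik\cdot x},\qquad(0,\xi,0)e^{ik\cdot x},
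\end{equation}
where $\xi$ runs through an orthonormal basis of $k^\perp$. After normalization they form an orthonormal basis $(H_\bk)$ of the fields with mean zero. A bold index $\bk$ records the wave vector $k$ and one of these $N+2$ choices, and we write $z_\bk=\langle z,H_\bk\rangle$.

We have $\cA H_\bk=i\omega_\bk H_\bk$. The first two modes in \eqref{modes} are \emph{acoustic}, with $\omega_\bk=\pm c^\circ|k|$. The others are \emph{slow}, with $\omega_\bk=0$. Let $\cP$, $\cP^\perp$ and $\cP_0$ be the orthogonal projections onto the slow modes, the acoustic modes and the constants.

\subsection{Weakly nonlinear-dissipative approximation}
Set
\[
d_{\bk\bmm}=\langle\cD H_\bk,H_\bmm\rangle,\qquad q_{\bk\bl\bmm}=\langle\cQ(H_\bk,H_\bl),H_\bmm\rangle .
\]
These vanish unless $k=m$ and $k+l=m$, respectively. For a triple with $k+l=m$ we always write
\[
K=|k|+|l|,\qquad\Omega=\omega_\bmm-\omega_\bk-\omega_\bl .
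\]
Counting derivatives gives
\begin{equation}\label{size}
|d_{\bk\bmm}|\lesssim|m|^2,\qquad|q_{\bk\bl\bmm}|\lesssim K .
\end{equation}
Define $\oD$ and $\oQ$, on and with values in fields of mean zero, by keeping only the coefficients with $\omega_\bk=\omega_\bmm$ and $\Omega=0$, respectively. They are the time averages of $\cD$ and $(I-\cP_0)\cQ$ conjugated by $e^{t\cA}$, so they preserve real fields. The limit systems of \cite{CGHJ} are
\begin{align}
&\partial_t\cU+\cP\cQ(\cU,\cU)=\cP\cD\cU,&&\cU(0)=\cP\Uin,\label{INSF}\tag{INSF}\\
&\partial_tV+\cQ_{2r}(\cU,V)+\cQ_{3r}(V,V)=\oD V,&&V(0)=\cP^\perp\Uin.\label{LS}\tag{LS}
\end{align}
The first is the incompressible Navier--Stokes--Fourier system. In the second, $\cQ_{2r}(\cU,V)=2\cP^\perp\oQ(\cU,V)$ and $\cQ_{3r}(V,V)=\cP^\perp\oQ(V,V)$ are the two-wave and three-wave resonant terms.

\subsection{Statement of main result}
Throughout, $s=N/2$. We write $B^r=B^r_{2,1}(\mathbb T^N_a)$, and time norms are over $[0,\infty)$ unless we say otherwise. The spaces with a tilde are recalled in Section~\ref{sec:tools}. Up to equivalence, the hybrid norms $\cE^{N/2}_{\eps\nu^\circ}$ and $E^{N/2}_{\eps\nu^\circ}$ of \cite{CGHJ} are
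\begin{align*}
\|U\|_{\cE_\eps}&=\|U\|_{B^{s-1}}+\eps\|w\|_{B^s}+\eps^2\|\rho\|_{B^{s+1}},\\
\|U\|_{E_\eps}&=\|U\|_{\tL^\infty\cE_\eps}+\|\nabla U\|_{L^1B^s}+\eps\|\nabla^2w\|_{L^1B^s}.
\end{align*}
Elements of $E_\eps$ are required to be continuous in time with values in $\cE_\eps$. We also use
\[
F^s=\widetilde CB^{s-1}\cap L^1B^{s+1},\qquad\cG=\widetilde CB^{s-1}\cap\tL^2B^s,\qquad G^r=\widetilde CH^{r-1}\cap L^2H^r .
\]
By interpolation and $\ell^1\subset\ell^2$, we have $F^s\hookrightarrow\cG\hookrightarrow G^{s-\delta}$ for every $\delta\geq0$.

\begin{theorem}\label{main}
Assume \eqref{stable}. There are $\alpha_0,C>0$, depending only on the torus, on $(\rho^\circ,\theta^\circ)$ and on $p,e,\mu,\lambda,\kappa$, with the following property. Let $\eps_0>0$, and let $\Uin$ have mean zero and satisfy $\|\Uin\|_{\cE_{\eps_0}}\leq\alpha_0$. Then for $0<\eps<\eps_0$ the system \eqref{NSC} has a unique solution $U\in E_\eps$, the systems \eqref{INSF} and \eqref{LS} have solutions $\cU,V\in F^s$, and
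\begin{equation}\label{bound}
\|U\|_{E_\eps}+\|(\cU,V)\|_{F^s}\leq C\|\Uin\|_{\cE_\eps}.
\end{equation}
As $\eps\to0$,
\begin{equation}\label{slowrate}
\|\cP U-\cU\|_{\cG}+\|\cP_0U\|_{L^\infty}=\cO(\eps).
\end{equation}
Moreover, there is a Lebesgue null set $A\subset(0,\infty)^N$ such that, for $a\notin A$ and $\tau>0$,
\begin{equation}\label{fastrate}
\|\cP^\perp U-e^{-t\cA/\eps}V\|_{\cG}=\cO\big(\eps^{2/(2+\sigma_0)}\big),\qquad\sigma_0=2N+2\tau-1 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{CGHJ}. That theorem asserts the same existence, uniqueness, bound \eqref{bound} and rate for the mean. For the other two parts it gives the rates $\eps^\delta$ and $\eps^{\delta/(2+\sigma)}$ in $G^{s-\delta}$, where $0<\delta\leq1$ and $\sigma=\max\{\sigma_0,5\}$. Both follow from \eqref{slowrate}, \eqref{fastrate} and $\cG\hookrightarrow G^{s-\delta}$.

\begin{remark}
As in \cite{CGHJ}, the torus is fixed throughout, and $\Uin$ and $\eps_0$ are fixed as $\eps\to0$. Constants in $\lesssim$ and $\approx$ have the same dependence as $C$ in the theorem. Constants in $\cO(\cdot)$ may also depend on $\eps_0$ and $\tau$. Smoothness of the constitutive functions is used in the composition estimate, Lemma~\ref{standard}(ii), on which \cite{CGHJ} relies too.
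\end{remark}

\subsection{Novelties of this paper}
The proof is simpler in four respects.

1. The hypothesis gives $\|\Uin\|_{B^s}\lesssim\alpha_0/\eps_0$. One energy estimate, read at two regularity indices, proves the uniform bound and propagates this extra derivative.

2. We use no frequency cut-off or correctors in the convergence proof. All nonresonant terms are bounded by one scalar lemma, and both rates follow from the single inequality \eqref{key}. No table of interaction coefficients is needed.

3. Heron's formula bounds the inverse three-wave divisors by $K^3$. It replaces the lattice geometry that gives the exponent $5$ in \cite{CGHJ}.

4. Both limit systems are solved by one contraction. The reduction to Burgers equations in \cite{Masmoudi,CGHJ} also handles large acoustic data, but the theorem does not require this.

The remaining ingredients are known. Filtering comes from \cite{Schochet,Grenier}, the entropy inner product and the averaged system from \cite{JL,CGHJ}, and the localized energy functional is a version of Danchin's \cite{DanchinInv,DanchinARMA}. Integrating by parts in time in each Fourier interaction is the usual normal form device; see \cite{BIT}. Cheng \cite{Cheng} used integration by parts in time to obtain the rate $\eps$ for the slow part of smooth barotropic Euler flows. The cancellation in Lemma~\ref{null} and the two-wave exponent $\sigma_0$ appear in \cite{CGHJ}, and we reprove both. Small divisor bounds for almost every torus go back to \cite{Gallagher,DanchinAJM}, and multiplying a resonance function over all signs is a familiar step; see for instance \cite{GKS}.

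\section{Harmonic Analysis Toolbox}\label{sec:tools}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the usual norm and inner product of $L^2(\mathbb T^N_a)$. Let $(\Delta_j)_{j\in\mathbb Z}$ be the Littlewood--Paley blocks, localized at $|k|\approx2^j$. Since $|k|\gtrsim1$ on $\Gamma$, they vanish for $j$ very negative. Put
\[
\|f\|_{B^r}=|\cP_0f|+\sum_j2^{jr}\|\Delta_jf\|,\qquad
\|f\|_{\tL^qB^r}=\|\cP_0f\|_{L^q}+\sum_j2^{jr}\|\Delta_jf\|_{L^qL^2}.
\]
The $H^r$ versions use $\ell^2$ sums, and $\widetilde C$ denotes the continuous functions in $\tL^\infty$. We have $\tL^qB^r\hookrightarrow L^qB^r$, with equality for $q=1$. The operators $\cP$, $\cP^\perp$ and $e^{t\cA/\eps}$ are uniformly bounded on all these spaces, because they commute with $\Delta_j$ and do not increase the entropy norm.

We quote the standard product, composition and commutator estimates; see \cite[Chapter 2]{BCD}, and \cite{DanchinAJM} for the periodic setting.

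\begin{lemma}\label{standard}
Let $-s<r\leq s$.
\begin{enumerate}
\item[(i)] $B^s\hookrightarrow L^\infty$ and $\|f_1f_2\|_{B^r}\lesssim\|f_1\|_{B^s}\|f_2\|_{B^r}$.
\item[(ii)] If $g$ is smooth near $0\in\mathbb R^n$ and $g(0)=0$, then $\|g(f)\|_{B^s}\leq C_g\|f\|_{B^s}$ whenever $\|f\|_{B^s}$ is small enough.
\item[(iii)] $\sum_j2^{jr}\|[u\cdot\nabla,\Delta_j]f\|\lesssim\|\nabla u\|_{B^s}\|f\|_{B^r}$.
\end{enumerate}
\end{lemma}

We only use $r=s-1$ and $r=s$. Both are allowed because $s\geq1$.

Identify a sequence $(M_k)_{k\in\Gamma}$ with the function $\sum_kM_ke^{ik\cdot x}$. By Plancherel's theorem, its $B^r$ norm is an increasing function of the moduli $|M_k|$. For nonnegative sequences define
\[
(M\star M')_m=\sum_{k+l=m}(|k|+|l|)M_kM'_l,\qquad m\in\Gamma.
\]
These are the Fourier coefficients of $M'\,|D|M+M\,|D|M'$, so Lemma~\ref{standard}(i) gives
\begin{equation}\label{conv}
\|M\star M'\|_{B^{s-1}}\lesssim\|M\|_{B^s}\|M'\|_{B^s}.
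\end{equation}

Oscillation in time is exploited only through the next lemma.

\begin{lemma}\label{scalar}
Let $\gamma>0$ and $\zeta\in\mathbb R$, and let $f\in L^2(0,\infty)$ with $f'\in L^1(0,\infty)$. Put
\[
y(t)=\int_0^te^{-\gamma(t-t')}e^{i\zeta t'}f(t')\,dt',\qquad[y]_\gamma=\|y\|_{L^\infty}+\gamma^{1/2}\|y\|_{L^2}.
\]
Then $\|f\|_{L^\infty}\leq\|f'\|_{L^1}$ and
\[
[y]_\gamma\leq2\|f\|_{L^1},\qquad\gamma^{1/2}[y]_\gamma\leq2\|f\|_{L^2},\qquad|\zeta|\,[y]_\gamma\leq5\big(\|f'\|_{L^1}+\gamma^{1/2}\|f\|_{L^2}\big).
\]
\end{lemma}

\begin{proof}
The function $f$ has a limit at infinity, which must be $0$. This gives the bound on $\|f\|_{L^\infty}$. The next two bounds are Young's convolution inequality, and hold for any forcing in $L^1$ or $L^2$, respectively. For the last one, integrate by parts:
\[
i\zeta y(t)=e^{i\zeta t}f(t)-e^{-\gamma t}f(0)-\int_0^te^{-\gamma(t-t')}e^{i\zeta t'}(f'+\gamma f)(t')\,dt'.
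\]
The first two terms contribute at most $3\|f\|_{L^\infty}+\gamma^{1/2}\|f\|_{L^2}$. In the integral, apply the $L^1$ bound to $f'$ and the $L^2$ bound to $\gamma f$.
\end{proof}

\section{Proof of Main Theorem}

We compare the filtered solution
\[
v=e^{t\cA/\eps}(U-\cP_0U)
\]
with the solution $W$ of the averaged system
\begin{equation}\label{AV}
\partial_tW+\oQ(W,W)=\oD W,\qquad W(0)=\Uin .
\end{equation}
There are five steps. In all of them the hypotheses of Theorem~\ref{main} hold and $\alpha_0$ is small. The last two steps construct $U$ and $W$, and do not rely on the propositions of the first three.

\subsection*{First Step. Convergence of the oscillating part}
Define
\[
\varpi(\eps)=\sup\big\{\min(K^{-2},\eps/|\Omega|):\ k+l=m,\ \Omega\neq0\big\}.
\]
\begin{proposition}\label{p:osc}
$\|v-W\|_\cG=\cO(\eps+\varpi(\eps))$.
\end{proposition}

\subsection*{Second Step. Small divisor estimates}
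The quantity $\varpi(\eps)$ is controlled by the arithmetic of the periods.
\begin{proposition}\label{p:div}
There is a null set $A$ such that, for $a\notin A$ and $\tau>0$, all triples with $\Omega\ne0$ satisfy $|\Omega|\geq c_\tau K^{-\sigma_0}$ with some $c_\tau>0$.
\end{proposition}

\subsection*{Third Step. Convergence of the incompressible part}
The slow modes are not affected by small divisors.
\begin{proposition}\label{p:inc}
$\|\cP(v-W)\|_\cG=\cO(\eps)$.
\end{proposition}

\subsection*{Fourth Step. A priori estimate}
The next statement contains all that the convergence proof needs to know about $U$.
\begin{proposition}\label{p:apr}
System \eqref{NSC} has a unique solution $U\in E_\eps$. It satisfies $\|U\|_{E_\eps}\lesssim\|\Uin\|_{\cE_\eps}$ and
\begin{gather}
\|\nabla U\|_{\tL^2B^s}+\|\partial_tU+\eps^{-1}\cA U\|_{L^1B^s}=\cO(1),\label{extra}\\
\|\cR\|_{L^1B^{s-1}}+\|\cP_0U\|_{L^\infty}=\cO(\eps).\label{rem}
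\end{gather}
\end{proposition}

\subsection*{Fifth Step. The limit system}
Write $\cT f(t)=\int_0^te^{(t-t')\oD}f(t')\,dt'$.
\begin{proposition}\label{p:lim}
We have $\oD H_\bmm=-\gamma_\bmm H_\bmm$ with $\gamma_\bmm\approx|m|^2$. For fields of mean zero,
\begin{equation}\label{heat}
\|\cT f\|_{F^s}\lesssim\|f\|_{L^1B^{s-1}},\qquad\|\cT\oQ(z,z')\|_{F^s}\lesssim\|z\|_\cG\|z'\|_\cG .
\end{equation}
System \eqref{AV} has a solution with $\|W\|_{F^s}\lesssim\|\Uin\|_{B^{s-1}}$. Its parts $\cU=\cP W$ and $V=\cP^\perp W$ solve \eqref{INSF} and \eqref{LS}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{p:apr} and \ref{p:lim} give existence, uniqueness, \eqref{bound} and the estimate of the mean. Since $\cP U-\cU=\cP(v-W)$, Proposition~\ref{p:inc} completes \eqref{slowrate}. Next,
\[
\cP^\perp U-e^{-t\cA/\eps}V=e^{-t\cA/\eps}\cP^\perp(v-W),
\]
and $\min(K^{-2},\eps K^{\sigma_0})\leq\eps^{2/(2+\sigma_0)}$ for all $K>0$. Hence Propositions \ref{p:osc} and \ref{p:div} give \eqref{fastrate}.
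\end{proof}

\section{Convergence of the oscillating part of the system}

Apply $e^{t\cA/\eps}(I-\cP_0)$ to \eqref{NSC} and separate the resonant terms. We obtain
\[
\partial_tv+\oQ(v,v)=\oD v+\cF+\cN,\qquad v(0)=\Uin,
\]
where $\cF=e^{t\cA/\eps}(I-\cP_0)\big(\cR-2\cQ(\cP_0U,U)\big)$ and
\begin{equation}\label{N}
\cN_\bmm=\sum_{\substack{\bk:\ k=m\\ \omega_\bk\neq\omega_\bmm}}d_{\bk\bmm}\,e^{it(\omega_\bmm-\omega_\bk)/\eps}v_\bk-\sum_{\substack{\bk,\bl:\ k+l=m\\ \Omega\neq0}}q_{\bk\bl\bmm}\,e^{it\Omega/\eps}v_\bk v_\bl .
\end{equation}
The second sum converges absolutely in $L^1(0,\infty)$, by \eqref{size} and $v\in L^2H^1$. The term $\cQ(\cP_0U,U)$ has the form $(\cP_0U)\nabla U$, so Proposition~\ref{p:apr} gives $\|\cF\|_{L^1B^{s-1}}=\cO(\eps)$.

The difference $z=v-W$ satisfies
\begin{equation}\label{z}
z=-\cT\oQ(z,v+W)+\cT\cF+\cT\cN .
\end{equation}
Since $\|v\|_\cG+\|W\|_\cG\lesssim\alpha_0$, the first term on the right is absorbed by means of \eqref{heat}. Therefore
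\begin{equation}\label{stab}
\|z\|_\cG\lesssim\cO(\eps)+\|\cT\cN\|_\cG .
\end{equation}

We estimate $\cT\cN$ one mode at a time, in terms of the time-independent sequence
\[
M_k=\max_{\bk}\big(\|\partial_tv_\bk\|_{L^1}+|k|\,\|v_\bk\|_{L^2}\big).
\]
The maximum is over the $N+2$ modes with wave vector $k$. We have $\partial_tv=e^{t\cA/\eps}(I-\cP_0)(\partial_tU+\eps^{-1}\cA U)$. Minkowski's inequality in each dyadic block and \eqref{extra} thus give
\begin{equation}\label{M}
\|M\|_{B^s}\lesssim\|\partial_tv\|_{L^1B^s}+\|\nabla v\|_{\tL^2B^s}=\cO(1).
\end{equation}
For a field $y$ of mean zero, put $y^\sharp_m=\max_\bmm[y_\bmm]_{\gamma_\bmm}$. Since $\gamma_\bmm\approx|m|^2$, Plancherel's theorem gives
\begin{equation}\label{sharp}
\|y\|_\cG\lesssim\|y^\sharp\|_{B^{s-1}} .
\end{equation}

\begin{lemma}\label{l:key}
For every mode $\bmm$,
\begin{equation}\label{key}
[(\cT\cN)_\bmm]_{\gamma_\bmm}\lesssim\eps|m|M_m+\sum_{\substack{\bk,\bl:\ k+l=m\\ \Omega\neq0}}|q_{\bk\bl\bmm}|\min\Big(\frac1{K^2},\frac\eps{|\Omega|}\Big)M_kM_l .
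\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:osc}]
By \eqref{size}, the right side of \eqref{key} is at most a constant times $\eps|m|M_m+\varpi(\eps)(M\star M)_m$. Then \eqref{sharp} and \eqref{conv} yield
\[
\|\cT\cN\|_\cG\lesssim\eps\|M\|_{B^s}+\varpi(\eps)\|M\|_{B^s}^2 .
\]
We conclude by \eqref{M} and \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:key}]
Apply Lemma~\ref{scalar} with $\gamma=\gamma_\bmm$ to each term of \eqref{N}.

In the first sum, $f=v_\bk$ and $|\zeta|\geq c^\circ|m|/\eps$. The last bound of that lemma gives $[y]_\gamma\lesssim\eps M_m/|m|$. Multiplying by $|d_{\bk\bmm}|\lesssim|m|^2$ gives the first term of \eqref{key}.

In the second sum, $f=v_\bk v_\bl$ and $\zeta=\Omega/\eps$. Since $\|v_\bk\|_{L^\infty}\leq M_k$, H\"older's inequality gives
\[
|k||l|\,\|f\|_{L^1}+K\|f\|_{L^2}+\|f'\|_{L^1}\lesssim M_kM_l .
\]
As $|m|\leq K$, the three bounds of Lemma~\ref{scalar} add up to
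\[
\big(|k||l|+K|m|+|\Omega|/\eps\big)[y]_\gamma\lesssim M_kM_l .
\]
Finally, $K^2=4|k||l|+(|k|-|l|)^2\leq4|k||l|+K|m|$.
\end{proof}

\section{Small divisor estimates}

\begin{proof}[Proof of Proposition \ref{p:div}]
We first choose $A$. For $n\in\mathbb Z^N\setminus\{0\}$, the slab $\{\xi\in\mathbb R^N:|n\cdot\xi|<|n|^{-(N-1+\tau)}\}$ has width $2|n|^{-N-\tau}$, and these widths are summable. By the Borel--Cantelli lemma on bounded sets, almost every $\xi$ lies in only finitely many slabs. For such $\xi$ there is $c>0$ with
\begin{equation}\label{dio}
|n\cdot\xi|\geq c|n|^{-(N-1+\tau)}\qquad\text{whenever }n\cdot\xi\neq0 .
\end{equation}
Taking $\tau=1,\frac12,\frac13,\dots$ gives one exceptional null set for all $\tau>0$. Let $A$ be its preimage under the diffeomorphism $a\mapsto\xi=(a_1^{-2},\dots,a_N^{-2})$ of $(0,\infty)^N$.

The number $\Omega/c^\circ$ is a combination of $|k|,|l|,|m|$ with coefficients in $\{0,\pm1\}$, and each of these lengths lies between $\min_ia_i^{-1}$ and $K$. Suppose $\Omega\ne0$. If all nonzero coefficients have the same sign, then $|\Omega|\gtrsim1$. Two cases remain.

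\emph{Two waves.} Here $\Omega/c^\circ=|k'|-|k''|$ for two of the three vectors. We have $|k'|^2-|k''|^2=n\cdot\xi$ with $n\in\mathbb Z^N$ and $|n|\lesssim K^2$. By \eqref{dio},
\[
|\Omega|\geq c^\circ\frac{|n\cdot\xi|}{2K}\geq c_\tau K^{-1-2(N-1+\tau)}=c_\tau K^{-\sigma_0}.
\]

\emph{Three waves.} Here $|\Omega|/c^\circ$ is one of the factors in Heron's formula
\begin{multline*}
(|k|+|l|+|m|)(|k|+|l|-|m|)(|m|+|k|-|l|)(|m|-|k|+|l|)\\
=4\big(|k|^2|l|^2-(k\cdot l)^2\big)=4\sum_{i<j}(k_il_j-k_jl_i)^2 .
\end{multline*}
Each $k_il_j-k_jl_i$ lies in $(a_ia_j)^{-1}\mathbb Z$. If the product is nonzero, it is therefore $\gtrsim1$. Every factor is at most $2K$, so $|\Omega|\gtrsim K^{-3}$. If the product is zero, one length is the sum of the other two. Each nonzero factor is then twice one of the lengths, so $|\Omega|\gtrsim1$.

Since $\sigma_0>3$ and $K\gtrsim1$, the proposition follows.
\end{proof}

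\begin{remark}
On every torus $\varpi(\eps)\to0$, because only finitely many triples have $K$ below a given bound. So the filtered waves converge in $\cG$ for every $a$. If all ratios $a_i^2/a_j^2$ are rational, the nonzero values of $|n\cdot\xi|$ are bounded below. The proof then allows $3$ in place of $\sigma_0$, and the rate is $\eps^{2/5}$.
\end{remark}

\section{Convergence of the incompressible part of the system}

Besides \eqref{size}, we need one algebraic fact about $\cQ$.

\begin{lemma}\label{null}
If $\bmm$ is slow and at least one of $\bk,\bl$ is acoustic, then $|q_{\bk\bl\bmm}|\lesssim K|\Omega|$. In particular,
\begin{equation}\label{split}
\cP\oQ(z,z')=\cP\oQ(\cP z,\cP z')=\cP\cQ(\cP z,\cP z').
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:inc}]
Apply $\cP$, which commutes with $\cT$, to \eqref{z}. By \eqref{split} the bilinear term depends on $z$ only through $\cP z$. It is absorbed as before, and
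\[
\|\cP z\|_\cG\lesssim\cO(\eps)+\|\cP\cT\cN\|_\cG .
\]
Let $\bmm$ be slow. Every triple in \eqref{key} then has an acoustic input, since $\Omega\neq0$. By Lemma~\ref{null}, the right side of \eqref{key} is at most a constant times $\eps|m|M_m+\eps(M\star M)_m$. Now \eqref{sharp}, \eqref{conv} and \eqref{M} give $\|\cP\cT\cN\|_\cG=\cO(\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
If exactly one input is acoustic, then $|\Omega|\gtrsim1$ and \eqref{size} suffices.

The range of $\cP^\perp$ consists of the fields $H=(\rho^\circ\phi,\nabla\psi,\chi\phi)$ with $\phi$ of mean zero. For such a field the definition of $\cQ$ gives
\[
\cQ(H,H)=(\rho^\circ\phi_1,\nabla\psi_1,\chi\phi_1)+(0,0,c_2\,\phi\Delta\psi),
\]
with $\phi_1=\dv(\phi\nabla\psi)$, $\psi_1=\frac12\nabla\psi\cdot\nabla\psi+c_1\phi^2$ and constants $c_1,c_2$. The projection $\cP$ annihilates the first vector. For an acoustic mode, the density component of $\cA H_\bk=i\omega_\bk H_\bk$ reads $\Delta\psi_\bk=i\omega_\bk\phi_\bk$, where $\phi_\bk$ is a fixed multiple of $e^{ik\cdot x}$. Polarization gives, for two acoustic modes,
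\[
\cP\cQ(H_\bk,H_\bl)=\tfrac i2c_2(\omega_\bk+\omega_\bl)\,\cP(0,0,\phi_\bk\phi_\bl).
\]
Hence $|q_{\bk\bl\bmm}|\lesssim|\Omega|\lesssim K|\Omega|$.

Thus a resonant triple with slow output has zero coefficient unless both inputs are slow. Triples of three slow modes are always resonant. This proves \eqref{split}.
\end{proof}

\section{A priori estimate for \texorpdfstring{NSC$^\eps$}{NSC}}

This section proves Proposition~\ref{p:apr}. Let $J_n$ be the Fourier projection onto $|k|\leq n$. We first estimate the solution, again called $U$, of the ordinary differential equation
\begin{equation}\label{gal}
\partial_tU+\eps^{-1}\cA U-\cD U=J_n\big(\cR-\cQ(U,U)\big),\qquad U(0)=J_n\Uin,
\end{equation}
in the range of $J_n$. Time norms are taken over an interval $[0,T]$ of existence. The density equation is in divergence form, so $\rho$ has mean zero. Put
\[
b=\frac{\eps\nu^\circ}{(\rho^\circ)^2}\nabla\rho,\qquad Y=(U,b).
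\]
Since $\eps2^j\leq1+\eps^24^j$,
\begin{equation}\label{equiv}
\|U\|_{\cE_\eps}\approx\|Y\|_{B^{s-1}}+\eps\|Y\|_{B^s},
\end{equation}
and the same holds for the $\tL^\infty$ norms. Taking the gradient of the density equation, we find
\begin{equation}\label{Y}
\Big(\partial_tU+\eps^{-1}\cA U-\cD U,\ \ \partial_tb+\frac{\nu^\circ}{\rho^\circ}\nabla\dv u\Big)=J_n(S-u\cdot\nabla Y).
\end{equation}
Here $S$ is a sum of terms $U\nabla U$ and terms of the forms \eqref{types}. Its $b$ component consists of terms $\eps\nabla\rho\nabla u$ and $\eps\rho\nabla^2u$.

A subscript $j$ denotes the block $\Delta_j$. Set
\[
R_j=\|S_j\|+\|[u\cdot\nabla,\Delta_j]Y\|+\|\dv u\|_{L^\infty}\|Y_j\|,\qquad I_j=\|Y_j(0)\|+\int_0^TR_j\,dt .
\]
Let $\mathsf B$ be a constant symmetric matrix. Then $J_n\mathsf BY_j=\mathsf BY_j$ and $(u\cdot\nabla Y_j,\mathsf BY_j)=-\frac12(Y_j\dv u,\mathsf BY_j)$. Hence
\begin{equation}\label{B}
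\big|\big(\Delta_jJ_n(S-u\cdot\nabla Y),\mathsf BY_j\big)\big|\leq R_j\|\mathsf BY_j\| .
\end{equation}
We may therefore differentiate $(Y_j,\mathsf BY_j)$ in time as if the right side of \eqref{Y} were zero, with an error of at most $2R_j\|\mathsf BY_j\|$.

\subsection{Decay effect}
When the right side of \eqref{Y} is zero,
\begin{align*}
\frac12\frac d{dt}\langle U_j,U_j\rangle&=\langle\cD U_j,U_j\rangle\leq-c\|\nabla w_j\|^2,\\
\frac d{dt}\Big(\frac12\|b_j\|^2+(b_j,u_j)\Big)&=\frac{\nu^\circ}{\rho^\circ}\|\dv u_j\|^2-\frac{\nu^\circ}{(\rho^\circ)^3}(\nabla\rho_j,p_\varrho^\circ\nabla\rho_j+p^\circ_\vartheta\nabla\theta_j)\\
&\leq C\|\nabla w_j\|^2-c\|\nabla\rho_j\|^2 .
\end{align*}
In the second identity $b_j$ is a gradient, so its pairing with the viscous term is $\frac{\nu^\circ}{\rho^\circ}(b_j,\nabla\dv u_j)$. This cancels $(\partial_tb_j,b_j)$.

For a small fixed $\eta>0$, put $L_j^2=\langle U_j,U_j\rangle+\eta\big(\|b_j\|^2+2(b_j,u_j)\big)$. Then $L_j\approx\|Y_j\|\lesssim(1+\eps2^j)\|U_j\|$. By \eqref{B}, the solution of the full system \eqref{Y} satisfies
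\begin{equation}\label{lyap}
\frac d{dt}L_j^2+c4^j\|U_j\|^2\leq CR_jL_j .
\end{equation}
Divide by $(L_j^2+\iota)^{1/2}$, integrate and let $\iota\downarrow0$. This bounds the first two terms in
\begin{equation}\label{block}
\|Y_j\|_{L^\infty L^2}+\frac{4^j}{1+\eps2^j}\|U_j\|_{L^1L^2}+2^j\|U_j\|_{L^2L^2}\lesssim I_j .
\end{equation}
Integrating \eqref{lyap} itself then bounds the third.

\subsection{Smoothing effect at high frequency}
We claim that
\begin{equation}\label{smooth}
4^j\|w_j\|_{L^1L^2}\lesssim I_j .
\end{equation}
For $\eps2^j\leq1$ this follows from \eqref{block}. For $\eps2^j>1$, let $\ell_j\approx\|w_j\|$ be the entropy norm of $(0,w_j)$. In $\frac d{dt}\ell_j^2$ the singular terms coupling $u_j$ and $\theta_j$ cancel, and only $-2\eps^{-1}p^\circ_\varrho(\nabla\rho_j,u_j)$ remains. By \eqref{diss} and \eqref{B},
\[
\frac d{dt}\ell_j^2+c4^j\ell_j^2\leq C\big(\eps^{-1}2^j\|\rho_j\|+R_j\big)\ell_j .
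\]
Divide and integrate as before. Since $\eps^{-1}2^j\leq2\cdot4^j/(1+\eps2^j)$, the density term is controlled by \eqref{block}, and \eqref{smooth} follows.

\subsection{Closing the estimate}
For $r\in\{s-1,s\}$ put
\[
X_r=\|Y\|_{\tL^\infty B^r}+\|\nabla U\|_{\tL^2B^r}+\|\nabla^2w\|_{L^1B^r},\qquad X=X_{s-1}+\eps X_s+\|\nabla U\|_{L^1B^s}.
\]
Suppose that $X$ is below a small fixed constant. Since $\|\eps U\|_{L^\infty B^s}\leq\eps X_s\leq X$, Lemma~\ref{standard}(ii) gives $\|g(\eps U)\|_{L^\infty B^s}\lesssim\eps X_s$ and $\|h(\eps U)\|_{L^\infty B^s}\lesssim1$. By Lemma~\ref{standard}(i),
\begin{equation}\label{nonlin}
\begin{aligned}
\|U\nabla U\|_{L^1B^r}&\lesssim\|\nabla U\|_{L^1B^s}\|U\|_{L^\infty B^r}\leq XX_r,\\
\|g(\eps U)U\nabla U\|_{L^1B^r}+\|g(\eps U)\nabla^2w\|_{L^1B^r}&\lesssim\eps X_sX_r,\\
\|\eps h(\eps U)\nabla U\nabla w\|_{L^1B^r}&\lesssim\eps\|\nabla U\|_{L^2B^s}\|\nabla w\|_{L^2B^r}\leq\eps X_sX_r .
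\end{aligned}
\end{equation}
Together with Lemma~\ref{standard}(iii), this gives
\[
\sum_j2^{jr}I_j\lesssim\|Y(0)\|_{B^r}+XX_r .
\]
The mean of $U$ starts at zero and has derivative $\cP_0(\cR-\cQ(U,U))$, so it is $\lesssim XX_r$ by \eqref{nonlin}. The mean of $b$ is zero. Also, \eqref{block} gives $\|\nabla U\|_{L^1B^s}\lesssim\sum_j(2^{j(s-1)}+\eps2^{js})I_j$. Summing \eqref{block} and \eqref{smooth} and using \eqref{equiv}, we obtain
\begin{equation}\label{close}
X\lesssim\|\Uin\|_{\cE_\eps}+X^2,\qquad X_s\lesssim\|Y(0)\|_{B^s}+XX_s .
\end{equation}

Now $\|\Uin\|_{\cE_\eps}\leq\|\Uin\|_{\cE_{\eps_0}}\leq\alpha_0$. Moreover, \eqref{equiv} with $\eps_0$ in place of $\eps$ shows that
\[
\|Y(0)\|_{B^s}\lesssim\|\Uin\|_{B^s}+\eps_0\|\nabla\rho_{\mathrm{in}}\|_{B^s}\lesssim\alpha_0/\eps_0 .
\]
The quantity $X$ is continuous in $T$ and is $\lesssim\alpha_0$ at $T=0$. For small $\alpha_0$, the first inequality in \eqref{close} therefore keeps it small. The last term of each inequality can then be absorbed, and
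\begin{equation}\label{final}
X\lesssim\|\Uin\|_{\cE_\eps},\qquad X_s\lesssim\alpha_0/\eps_0,
\end{equation}
uniformly in $T$, $n$ and $\eps$. In particular $\eps U$ stays uniformly small, and the solution of \eqref{gal} is global. No smallness of $X_s$ was used, so $\alpha_0$ does not depend on $\eps_0$.

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{p:apr}]
\emph{Existence.} Fix $\eps$. By \eqref{final} and $s\geq1$, on bounded time intervals the solutions of \eqref{gal} are bounded in $L^\infty(H^1\cap L^\infty)\cap L^2H^2$, and their gradients are bounded in $L^2L^\infty$. By the equation, their time derivatives are bounded in $L^2L^2$. The Aubin--Lions lemma gives a subsequence that converges, locally in time, strongly in $C(L^2)\cap L^2H^1$, weakly in $L^2H^2$, and almost everywhere. This suffices to pass to the limit in $\cQ(U,U)$ and in each term of \eqref{types}.

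The limit $U$ solves \eqref{NSC}, and satisfies \eqref{final} on $[0,\infty)$ by Fatou's lemma. Hence $\|U\|_{E_\eps}\lesssim X\lesssim\|\Uin\|_{\cE_\eps}$. Each block is continuous in time, and the $\tL^\infty$ bound makes the dyadic series converge uniformly in $\cE_\eps$. Thus $U\in E_\eps$.

The bounds \eqref{nonlin} apply to $U$. With $r=s$ they give $\|\cD U-\cQ(U,U)+\cR\|_{L^1B^s}\lesssim X_s$, and \eqref{extra} follows. With $r=s-1$ they give $\|\cR\|_{L^1B^{s-1}}\lesssim\eps X_s=\cO(\eps)$.

\emph{The mean.} Let $\Psi(\eps U)=(\varrho,\ \varrho\,\eps u,\ \varrho e+\frac12\varrho|\eps u|^2)$. This defines a smooth map $\Psi$ that does not depend on $\eps$. By \eqref{NSF}, the mean of $\Psi(\eps U)$ is constant in time. The matrix $\Psi'(0)$ is triangular with diagonal blocks $1$, $\rho^\circ I$, $\rho^\circ e^\circ_\vartheta$, so it is invertible. Taylor's formula and $\cP_0\Uin=0$ give
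\[
\eps|\cP_0U(t)|\lesssim\eps^2\big(\|U(t)\|^2+\|\Uin\|^2\big)\lesssim\eps^2 .
\]
This completes \eqref{rem}.

\emph{Uniqueness.} Let $U'=(\rho',w')\in E_\eps$ be another solution, and let $Z=(Z^\rho,Z^w)=U-U'$. Both solutions are continuous in $L^\infty$. It is therefore enough to prove that $Z=0$ on an interval where $Z$ starts from zero and $\eps U'$, like $\eps U$, is uniformly small. The function
\[
\Lambda(t)=1+\|\nabla(U,U')\|_{L^\infty}^2+\|\nabla^2(w,w')\|_{L^\infty}
\]
is locally integrable. Indeed, in $E_\eps$ we have $\nabla\rho\in L^\infty B^s$ and $\nabla w\in L^\infty B^{s-1}\cap L^1B^{s+1}\subset L^2B^s$. Subtracting the equations and using \eqref{types}, we get
\[
\partial_tZ^\rho+u\cdot\nabla Z^\rho=f_1,\qquad\partial_tZ^w-(\cD Z)^w=g(\eps U)\nabla^2Z^w+\beta\,\nabla Z^\rho+f_2 .
\]
Here $|f_1|+|f_2|\leq C_\eps(\Lambda|Z|+\Lambda^{1/2}|\nabla Z^w|)$. The matrix $\beta$ is smooth in $U$ and affine in $\nabla w$, so $|\beta|^2+|\nabla\beta|\leq C_\eps\Lambda$.

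Take the entropy inner product with $Z$. Integrate by parts once in the terms containing $\nabla Z^\rho$ or $\nabla^2Z^w$. This yields
\[
\frac d{dt}\langle Z,Z\rangle+c\|\nabla Z^w\|^2\leq C\|\eps U\|_{L^\infty}\|\nabla Z^w\|^2+C_\eps\big(\Lambda\|Z\|^2+\Lambda^{1/2}\|Z\|\,\|\nabla Z^w\|\big),
\]
with $c$ and $C$ independent of $\eps$. Since $\|\eps U\|_{L^\infty}\lesssim\alpha_0$, Young's inequality gives $\frac d{dt}\langle Z,Z\rangle\leq C_\eps\Lambda\langle Z,Z\rangle$. By Gronwall's lemma, $Z=0$.
\end{proof}

\section{About the limit system}

\begin{proof}[Proof of Proposition \ref{p:lim}]
At a fixed wave vector, the two acoustic eigenvalues of $\cA$ are simple. All slow modes but one have the form $(0,\xi,0)e^{ik\cdot x}$, and these are eigenvectors of the symmetric operator $\cD$. Hence $d_{\bk\bmm}=0$ for distinct slow modes, and $\oD$ is diagonal. In each normalized mode \eqref{modes}, the $w$ component has a positive norm that does not depend on $k$. By \eqref{diss}, $\gamma_\bmm=-d_{\bmm\bmm}\approx|m|^2$.

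It follows that $\|\Delta_je^{t\oD}z\|\lesssim e^{-c4^jt}\|\Delta_jz\|$. Integrating in time and summing over $j$ gives the first bound in \eqref{heat}, and also $\|e^{t\oD}\Uin\|_{F^s}\lesssim\|\Uin\|_{B^{s-1}}$. By \eqref{size} and \eqref{conv}, applied to the moduli of the coefficients,
\[
\|\oQ(z,z')\|_{B^{s-1}}\lesssim\|z\|_{B^s}\|z'\|_{B^s}.
\]
The Cauchy--Schwarz inequality in time gives the second bound in \eqref{heat}.

Since $F^s\hookrightarrow\cG$, for small $\alpha_0$ the map $W\mapsto e^{t\oD}\Uin-\cT\oQ(W,W)$ is a contraction on a ball of radius $C\|\Uin\|_{B^{s-1}}$ in the mean zero subspace of $F^s$. Its fixed point solves \eqref{AV}.

Finally, $\cP\oD=\cP\cD\cP$ by definition. By \eqref{split}, the slow part of \eqref{AV} is therefore \eqref{INSF}. Two slow modes never resonate with an acoustic one, so $\cP^\perp\oQ(\cU,\cU)=0$. Hence the acoustic part of \eqref{AV} is \eqref{LS}.
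\end{proof}

\begin{thebibliography}{99}

\bibitem{Alazard} T. Alazard, \emph{Low Mach number limit of the full Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 1--73.

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{CGHJ} Y. Chen, G. Gui, Z. Hao and N. Jiang, \emph{Low Mach number limit of the viscous and heat conductive flow with general pressure law on torus}, arXiv:2406.12642.

\bibitem{Cheng} B. Cheng, \emph{Low-Mach-number Euler equations with solid-wall boundary condition and general initial data}, arXiv:1006.1148.

\bibitem{DanchinInv} R. Danchin, \emph{Global existence in critical spaces for compressible Navier--Stokes equations}, Invent. Math. \textbf{141} (2000), 579--614.

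\bibitem{DanchinARMA} R. Danchin, \emph{Global existence in critical spaces for flows of compressible viscous and heat-conductive gases}, Arch. Ration. Mech. Anal. \textbf{160} (2001), 1--39.

\bibitem{DanchinAJM} R. Danchin, \emph{Zero Mach number limit for compressible flows with periodic boundary conditions}, Amer. J. Math. \textbf{124} (2002), 1153--1219.

\bibitem{Gallagher} I. Gallagher, \emph{A remark on smooth solutions of the weakly compressible periodic Navier--Stokes equations}, J. Math. Kyoto Univ. \textbf{40} (2000), 525--540.

\bibitem{Grenier} E. Grenier, \emph{Oscillatory perturbations of the Navier--Stokes equations}, J. Math. Pures Appl. \textbf{76} (1997), 477--498.

\bibitem{GKS} P. Guyenne, A. Kairzhan and C. Sulem, \emph{A Hamiltonian Dysthe equation for hydroelastic waves in a compressed ice sheet}, arXiv:2410.05360.

\bibitem{JL} N. Jiang and C. D. Levermore, \emph{Weakly nonlinear-dissipative approximations of hyperbolic-parabolic systems with entropy}, Arch. Ration. Mech. Anal. \textbf{201} (2011), 377--412.

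\bibitem{KM} S. Klainerman and A. Majda, \emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids}, Comm. Pure Appl. Math. \textbf{34} (1981), 481--524.

\bibitem{LL} S. Li and Y. Li, \emph{Low Mach number limit for a compressible two-fluid model with algebraic closure and ill-prepared initial data in critical Besov spaces}, arXiv:2609.07366.

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Incompressible limit for a viscous compressible fluid}, J. Math. Pures Appl. \textbf{77} (1998), 585--627.

\bibitem{Masmoudi} N. Masmoudi, \emph{Incompressible, inviscid limit of the compressible Navier--Stokes system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 199--224.

\bibitem{MS} G. M\'etivier and S. Schochet, \emph{The incompressible limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal. \textbf{158} (2001), 61--90.

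\bibitem{Schochet} S. Schochet, \emph{Fast singular limits of hyperbolic PDEs}, J. Differential Equations \textbf{114} (1994), 476--512.

\bibitem{Ukai} S. Ukai, \emph{The incompressible limit and the initial layer of the compressible Euler equation}, J. Math. Kyoto Univ. \textbf{26} (1986), 323--331.

\end{thebibliography}
\end{document}
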